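\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.75cm,right=2.75cm,top=3.2cm,bottom=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ha}{\mathscr H}
\newcommand{\I}{\mathcal I}
\renewcommand{\theta}{\vartheta}

\title[A short proof for magnetic Schr\"odinger--Kirchhoff equations]
{A short existence proof for nonlocal Schr\"odinger--Kirchhoff
equations with magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R11, 35A15, 35J60, 46E35}
\keywords{Schr\"odinger--Kirchhoff equation, fractional magnetic
operator, compact embedding, mountain pass theorem}

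\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mingqi, Pucci, Squassina and
Zhang on radial mountain pass solutions and ground states of
\[
M([u]_{s,A}^2)(-\Delta)_A^su+V(x)u=f(x,|u|)u\quad\text{in }\R^N,
\]
where $M$ may vanish at zero. One pointwise inequality, which compares a
function with its magnetic averages on balls, yields both the Sobolev
inequality and the compactness that are needed. Apart from basic measure
theory and Hilbert space facts, only the mountain pass theorem is quoted.
The proof covers every $N\ge2$ and does without one of the original
hypotheses. An example shows that both conclusions fail for $N=1$.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec1}

This note concerns the fractional Schr\"odinger--Kirchhoff problem
\begin{equation}\label{eq}
M([u]_{s,A}^2)(-\Delta)_A^su+V(x)u=f(x,|u|)u\quad\text{in }\R^N
\end{equation}
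for a complex valued unknown $u$. Here $s\in(0,1)$, $N>2s$, and
$(-\Delta)^s_A$ is the operator associated with the quadratic form
\[
[u]_{s,A}^2=\iint_{\R^{2N}}\frac{|u(x)-\omega(x,y)u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,
\qquad \omega(x,y)=e^{{\rm i}(x-y)\cdot A(\frac{x+y}{2})}.
\]

Nonlinear problems for this operator were first treated by d'Avenia and
Squassina \cite{DS}, who built on work of Ichinose and Tamura \cite{IT}.
Problem \eqref{eq} was studied by Mingqi, Pucci, Squassina and Zhang
\cite{MPSZ}, and related Kirchhoff problems appear in \cite{Am,LRZ}. In
\cite{DS,MPSZ} compactness is obtained by reduction to the nonmagnetic
space $H^s$. The same reduction is used for a pseudorelativistic operator
in \cite[Lemma 2.11]{BD}; see also \cite{BB} for the quasilinear setting.
Our aim is to prove the main theorem of \cite{MPSZ}, the one on
superlinear nonlinearities, by a more direct route.

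We keep the hypotheses of \cite{MPSZ} and their labels. Let
$2^*_s=2N/(N-2s)$. The functions $A:\R^N\to\R^N$, $V:\R^N\to\R$ and
$M:[0,\infty)\to[0,\infty)$ are continuous, and
$\mathscr M(t)=\int_0^tM(\tau)\,d\tau$. The conditions on $V$ and $M$ are
\begin{itemize}
\item[$(V_1)$] $V\ge V_0$ for some constant $V_0>0$;
\item[$(M_1)$] $\kappa(\tau):=\inf_{t\ge\tau}M(t)>0$ for every $\tau>0$;
\item[$(M_2)$] $tM(t)\le\theta\mathscr M(t)$ on $[0,\infty)$, for some
$\theta\in[1,2^*_s/2)$;
\item[$(M_3)$] $M(t)\ge m_0t^{\theta-1}$ on $[0,1]$, for some $m_0>0$ and
the same $\theta$.
\end{itemize}
They allow the degenerate case $M(0)=0$. The nonlinearity
$f:\R^N\times(0,\infty)\to\R$ is a Carath\'eodory function, and
$F(x,t)=\int_0^tf(x,\tau)\tau\,d\tau$. The conditions on $f$ are
\begin{itemize}
\item[$(f_1)$] $|f(x,t)|\le C(1+t^{p-2})$ for some $C>0$ and
$p\in(2\theta,2^*_s)$;
\item[$(f_2)$] $0<\mu F(x,t)\le f(x,t)t^2$ for some $\mu>2\theta$;
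\item[$(f_3)$] $f(x,t)\to0$ as $t\to0^+$, uniformly in $x$;
\item[$(f_4)$] $\inf_xF(x,1)>0$.
\end{itemize}

Let $\Ha=\mathscr H_{A,V}(\R^N,\mathbb C)$ be the space of radial
functions described in Section~\ref{sec2}. The energy of $u\in\Ha$ is
\[
\I(u)=\frac12\mathscr M([u]_{s,A}^2)+\frac12\int_{\R^N}V|u|^2dx
-\int_{\R^N}F(x,|u|)\,dx .
\]
As in \cite{MPSZ}, a \emph{solution} in $\Ha$ is a critical point of
$\I:\Ha\to\R$; that is, \eqref{eq} holds weakly with test functions in
$\Ha$. A \emph{ground state} has least energy among the nontrivial
solutions in $\Ha$. Given $e\in\Ha$ with $\I(e)<0$, the \emph{mountain
pass level} is
\begin{equation}\label{level}
c=\inf_{\xi\in\Gamma}\max_{t\in[0,1]}\I(\xi(t)),\qquad
\Gamma=\{\xi\in C([0,1],\Ha):\xi(0)=0,\ \xi(1)=e\}.
\end{equation}

\begin{theorem}[Superlinear case]\label{th1}
Let $N\ge2$, and assume $(V_1)$, $(M_1)$--$(M_2)$ and $(f_1)$--$(f_3)$.
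\begin{itemize}
\item[$(i)$] There is $e\in\Ha$ with $\I(e)<0$. For every such $e$,
problem \eqref{eq} has a solution $u_0\in\Ha$ with $\I(u_0)=c>0$.
\item[$(ii)$] If $(M_3)$ also holds, then \eqref{eq} has a ground state
in $\Ha$, and its energy is positive.
\end{itemize}
\end{theorem}

This is \cite[Theorem 1.1]{MPSZ}, without the hypothesis $(f_4)$ made
there. The statement in \cite{MPSZ} asks only that $N>2s$, but its proof
uses a theorem of Lions \cite{Li} which requires $N\ge2$. The next result
shows that this restriction cannot be removed, so that Theorem~\ref{th1}
covers all the dimensions in which the statement is true.

\begin{theorem}[Failure in dimension one]\label{th2}
Let $N=1$, $0<s<1/2$, $A=0$ and $M=1$. There are $V$ and $f$ such that
$(V_1)$, $(M_1)$--$(M_3)$ and $(f_1)$--$(f_4)$ hold, but \eqref{eq} has in
$\Ha$ neither a nontrivial solution at the level \eqref{level}, whatever
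$e$ is, nor a ground state.
\end{theorem}

\begin{remark}
$(i)$ The proof in \cite{MPSZ} relies on the diamagnetic inequality, a
local comparison of the magnetic and nonmagnetic seminorms, the fractional
Sobolev and Rellich theorems, Lions' compact embedding and the
Brezis--Lieb lemma. The pointwise inequality \eqref{key} below replaces
all of them. Moreover, the Palais--Smale condition is checked in
\cite{MPSZ}, after \cite{CP}, by separate arguments for
$\inf_n[u_n]_{s,A}>0$ and $\inf_n[u_n]_{s,A}=0$. Here one argument serves
for both. Ekeland's principle is not needed for the ground state.

$(ii)$ The variational scheme is that of \cite{AR,MPSZ}, and the ideas
behind Section~\ref{sec2} are known when $A=0$. Lemma~\ref{sob} adapts
Brezis' proof of the fractional Sobolev inequality, see
\cite[Chapter 15]{Po}; choosing a radius that depends on the point goes
back to Hedberg \cite{He}. Approximation by averages is the idea of the
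Kolmogorov--Riesz criterion, and counting disjoint rotated balls is a
standard device for symmetric functions, see \cite[Chapter 1]{Wi}. What we
add is that, once the phase $\omega$ is put inside the average, these
ideas apply directly to the magnetic space and merge into one short
argument.
\end{remark}

Section~\ref{sec2} contains the embeddings, and Section~\ref{sec3} the
Palais--Smale condition and the geometry of $\I$. Theorem~\ref{th1} is
proved in Section~\ref{sec4}. Section~\ref{sec5} proves Theorem~\ref{th2}
and plays no part in the proof of Theorem~\ref{th1}.

\section{Functional setup}\label{sec2}

We write $q=2^*_s$, $\|\cdot\|_\nu$ for the norm of
$L^\nu(\R^N,\mathbb C)$, $|E|$ for the measure of a set $E$, and $B_r(x)$
for the ball of center $x$ and radius $r$. Constants $C$ may change from
line to line. Put
\[
[u]=[u]_{s,A},\qquad \|u\|_V^2=\int_{\R^N}V|u|^2dx,\qquad
\|u\|^2=[u]^2+\|u\|_V^2,
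\]
and let $(\cdot,\cdot)_A$ and $(\cdot,\cdot)_V$ be the real symmetric
bilinear forms of $[\,\cdot\,]^2$ and $\|\cdot\|_V^2$. By the completeness
of $L^2$ and Fatou's lemma, the functions with $\|u\|<\infty$ form a real
Hilbert space. It contains $C_c^\infty(\R^N,\mathbb C)$, because
$|\omega(x,y)-1|\le C|x-y|$ on bounded sets. The closure of
$C_c^\infty(\R^N,\mathbb C)$ is denoted by $H^s_{A,V}$, and
$\Ha\ne\{0\}$ is its closed subspace of radial functions.

For $u\in H^s_{A,V}$ and $r>0$ define
\[
T_ru(x)=\frac1{|B_r|}\int_{B_r(x)}\omega(x,y)u(y)\,dy,\qquad
Du(x)=\left(\int_{\R^N}\frac{|u(x)-\omega(x,y)u(y)|^2}{|x-y|^{N+2s}}\,dy\right)^{1/2},
\]
so that $\|Du\|_2=[u]$. The difference $u(x)-T_ru(x)$ is the mean of
$u(x)-\omega(x,y)u(y)$ over $y\in B_r(x)$, where $|x-y|<r$. By the
Cauchy--Schwarz inequality its modulus is at most
$(r^{N+2s}/|B_r|)^{1/2}Du(x)$. Hence
\begin{equation}\label{key}
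|u(x)|\le|T_ru(x)|+Cr^sDu(x),\qquad C=|B_1|^{-1/2}.
\end{equation}
Since $|\omega|=1$, H\"older's inequality also gives
\begin{equation}\label{avg}
|T_ru(x)|\le|B_r|^{-1/\nu}\|u\|_{L^\nu(B_r(x))},\qquad \nu\ge1.
\end{equation}

\begin{lemma}[Continuous embedding]\label{sob}
For $u\in H^s_{A,V}$ and $\nu\in[2,q]$ we have $\|u\|_\nu\le C\|u\|$.
\end{lemma}

\begin{proof}
Let $u\in C_c^\infty(\R^N,\mathbb C)$ with $\|u\|_q=1$. At a point where
$u(x)\ne0$, choose $r$ so that $|B_r|^{-1/q}=|u(x)|/2$. Then \eqref{key}
and \eqref{avg} give $|u(x)|\le C|u(x)|^{-sq/N}Du(x)$. As $1+sq/N=q/2$,
this says that $|u|^q\le C(Du)^2$, and integration yields $1\le C[u]^2$.
By homogeneity and density, $\|u\|_q\le C[u]$ on $H^s_{A,V}$. The case
$\nu=2$ follows from $(V_1)$, and the others from H\"older's inequality.
\end{proof}

\begin{lemma}[Compact embedding]\label{comp}
Let $N\ge2$ and $2<p<q$. If $w_n\rightharpoonup0$ in $\Ha$, then
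$\|w_n\|_p\to0$.
\end{lemma}

\begin{proof}
The sequence $(w_n)_n$ is bounded in $\Ha$. Fix $\delta,r>0$. For each
$x$, the linear map $u\mapsto T_ru(x)$ is continuous on $\Ha$ by
\eqref{avg}, so $T_rw_n(x)\to0$.

Since $N\ge2$, for any integer $\ell$ the ball $B_r(x)$ has $\ell$
disjoint rotated copies as soon as $|x|$ is large. The radial function
$|w_n|^2$ has the same integral over each of them, so \eqref{avg} gives
$|T_rw_n(x)|^2\le\|w_n\|_2^2/(\ell|B_r|)$ for such $x$. Taking $\ell$
large, we see that all the sets $\{|T_rw_n|>\delta\}$ lie in one ball. By
dominated convergence their measures tend to $0$.

Now \eqref{key} and Chebyshev's inequality give
\[
\big|\{|w_n|>2\delta\}\big|\le\big|\{|T_rw_n|>\delta\}\big|
+C\delta^{-2}r^{2s}[w_n]^2 .
\]
Letting $n\to\infty$ and then $r\to0$, we get
$|\{|w_n|>2\delta\}|\to0$. Finally,
\[
\|w_n\|_p^p\le(2\delta)^{p-2}\|w_n\|_2^2
+\|w_n\|_q^p\,\big|\{|w_n|>2\delta\}\big|^{1-p/q}.
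\]
By Lemma~\ref{sob}, it remains to let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Preliminary results}\label{sec3}

In this section the hypotheses of Theorem~\ref{th1}$(i)$ are in force.
Write $\I=\Phi-\Psi$, where
\[
\Phi(u)=\frac12\mathscr M([u]^2)+\frac12\|u\|_V^2,\qquad
\Psi(u)=\int_{\R^N}F(x,|u|)\,dx .
\]
By $(f_1)$--$(f_3)$, for each $\eps>0$ we have
$0<f(x,t)\le\eps+C_\eps t^{p-2}$. Both functionals are therefore of class
$C^1$ on $\Ha$, with
\[
\langle\Phi'(u),v\rangle=M([u]^2)(u,v)_A+(u,v)_V,\qquad
\langle\Psi'(u),v\rangle=\Re\int_{\R^N}f(x,|u|)u\bar v\,dx .
\]
For $\Psi$ this is the usual dominated convergence argument: if
$u_n\to u$ a.e.\ and $|u_n|\le h\in L^2\cap L^p$, then
$f(x,|u_n|)u_n\to f(x,|u|)u$ in $L^2(\{h\le1\})$ and in
$L^{p/(p-1)}(\{h>1\})$. H\"older's inequality gives
\begin{equation}\label{growth}
|\langle\Psi'(u),v\rangle|\le\eps\|u\|_2\|v\|_2+C_\eps\|u\|_p^{p-1}\|v\|_p .
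\end{equation}
In particular, taking $\eps=V_0/2$ and using Lemma~\ref{sob},
\begin{equation}\label{small}
\langle\Psi'(u),u\rangle\le\tfrac12\|u\|_V^2+C\|u\|^p .
\end{equation}
Conditions $(M_2)$ and $(f_2)$ give, for $u\ne0$,
\begin{equation}\label{euler}
\langle\Phi'(u),u\rangle\le2\theta\,\Phi(u),\qquad
\langle\Psi'(u),u\rangle\ge\mu\Psi(u)>0,
\end{equation}
and so
\begin{equation}\label{AR}
\mu\I(u)-\langle\I'(u),u\rangle\ge(\mu-2\theta)\Phi(u).
\end{equation}
Lastly, let $k=\min\{1,\kappa(1/2)\}>0$. Then $\mathscr M(t)\ge k(t-1/2)$
for all $t\ge0$, whence
\begin{equation}\label{coer}
\Phi(u)\ge\tfrac k2\big(\|u\|^2-\tfrac12\big).
\end{equation}

\begin{lemma}[Palais--Smale condition]\label{PS}
If $(\I(u_n))_n$ is bounded and $\I'(u_n)\to0$ in $\Ha'$, then $(u_n)_n$
has a subsequence that converges in $\Ha$.
\end{lemma}

\begin{proof}
By \eqref{AR} and \eqref{coer}, $\|u_n\|^2\le C+C\|u_n\|$. Thus, along a
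subsequence, $w_n=u_n-u\rightharpoonup0$ for some $u\in\Ha$.
Lemma~\ref{comp} and \eqref{growth}, in which $\eps$ is arbitrary, give
$\langle\Psi'(u_n),w_n\rangle\to0$. Hence also
$\langle\Phi'(u_n),w_n\rangle\to0$. Since $(u,w_n)_A\to0$,
$(u,w_n)_V\to0$ and $M([u_n]^2)$ is bounded, this means that
\begin{equation}\label{limit}
M([u_n]^2)[w_n]^2+\|w_n\|_V^2\to0 .
\end{equation}
Suppose that $[w_n]^2\ge2\tau>0$ along a subsequence. Then
$[u_n]^2=[u]^2+[w_n]^2+o(1)\ge\tau$ for large $n$, so the first term in
\eqref{limit} is at least $2\tau\kappa(\tau)>0$, which is impossible.
Therefore $[w_n]\to0$, and $\|w_n\|\to0$ by \eqref{limit}.
\end{proof}

\begin{lemma}[Mountain pass geometry]\label{geo}
There are $\rho,\alpha>0$ such that $\I(u)\ge0$ for $\|u\|\le\rho$ and
$\I(u)\ge\alpha$ for $\|u\|=\rho$. Moreover, $\I(tv)\to-\infty$ as
$t\to\infty$ for every $v\in\Ha\setminus\{0\}$.
\end{lemma}

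\begin{proof}
Let $\|v\|=1$. By \eqref{euler}, $t^{-2\theta}\Phi(tv)$ is nonincreasing
and $t^{-\mu}\Psi(tv)$ is nondecreasing in $t>0$. For $t\ge1$ we obtain
$\I(tv)\le t^{2\theta}\Phi(v)-t^\mu\Psi(v)$, which tends to $-\infty$.
For $t\le1$, \eqref{euler} and \eqref{small} give
$\Psi(tv)\le\frac12\Phi(tv)+Ct^p$, because $\mu>2$. So, by \eqref{coer},
\[
\I(tv)\ge\tfrac12t^{2\theta}\Phi(v)-Ct^p\ge\tfrac k8\,t^{2\theta}-Ct^p .
\]
As $p>2\theta$, any small $\rho$ will do.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec4}

We use the theorem of Ambrosetti and Rabinowitz \cite{AR} in the
following form.

\begin{theorem}\label{MP}
Let $\I$ be a $C^1$ functional on a real Hilbert space $\Ha$ that
satisfies the Palais--Smale condition. Suppose that $\I(0)=0$, that
$\I\ge\alpha>0$ on the sphere $\|u\|=\rho$, and that $\I(e)<0$ for some
$e$ with $\|e\|>\rho$. Then the number $c$ in \eqref{level} is a critical
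value of $\I$, and $c\ge\alpha$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th1}]
$(i)$ By Lemma~\ref{geo} there are points $e$ with $\I(e)<0$, and all of
them satisfy $\|e\|>\rho$. In view of Lemma~\ref{PS}, Theorem~\ref{MP}
applies.

$(ii)$ The set $\mathscr N$ of nontrivial solutions is nonempty by $(i)$,
and $\I>0$ on $\mathscr N$ by \eqref{AR}. If $u\in\mathscr N$ and
$\|u\|\le1$, then $(M_3)$, the identity
$\langle\Phi'(u),u\rangle=\langle\Psi'(u),u\rangle$ and \eqref{small} give
\[
m_0[u]^{2\theta}+\tfrac12\|u\|_V^{2\theta}
\le M([u]^2)[u]^2+\tfrac12\|u\|_V^2\le C\|u\|^p .
\]
One of $[u]^2$ and $\|u\|_V^2$ is at least $\|u\|^2/2$, so
$\|u\|^{2\theta}\le C\|u\|^p$. Hence $\mathscr N$ is bounded away from
$0$, and is therefore closed. A minimizing sequence for $\I$ in
$\mathscr N$ consists of critical points of bounded energy. By
Lemma~\ref{PS}, a subsequence converges to some $u\in\mathscr N$, and
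$\I(u)=\inf_{\mathscr N}\I$. This $u$ is a ground state, and $\I(u)>0$
because $u\in\mathscr N$.
\end{proof}

\section{Proof of Theorem~\ref{th2}}\label{sec5}

In dimension one, radial means even, and an even function can split into
two bumps that move off to infinity. We choose $V$ and $f$ so that this
lowers the energy. The tool is the localization formula for nonlocal
forms, as in \cite{LY}, which we derive below. We quote three standard
facts. First, $C_c^\infty$ is dense in $H^s(\R)$. Second, $H^s(\R)$ embeds
compactly in $L^p$ of a bounded interval for $p<2^*_s$; see
\cite[Theorem 2.4 and Corollary 7.2]{DPV} for these two. Third, by the
Brezis--Lieb lemma \cite{BL}, if $(u_n)_n$ is bounded in the $L^p$ space
of a measure and $u_n\to u$ a.e., then
$\int|u_n|^p-\int|u_n-u|^p\to\int|u|^p$.

\subsection{The data}
Fix $p\in(2,2^*_s)$, and put $\gamma=2/p<1$ and $\lambda=2^{1-\gamma}>1$.
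Let $a_j=4j^2$ for $j\ge0$. For $j\ge1$ define
\[
\eta_j(x)=\begin{cases}
\sin\frac\pi4(x-a_{j-1}+1),&|x-a_{j-1}|\le1,\\
1,&a_{j-1}+1\le x\le a_j-1,\\
\cos\frac\pi4(x-a_j+1),&|x-a_j|\le1,\\
0,&\text{otherwise},
\end{cases}
\qquad \eta_{-j}(x)=\eta_j(-x).
\]
Then $\eta=(\eta_j)_{j\ne0}$ is a Lipschitz map from $\R$ to the unit
sphere of $\ell^2$, with at most two nonzero components at each point. Set
\[
W(x)=\int_\R\frac{|\eta(x+h)-\eta(x)|^2}{|h|^{1+2s}}\,dh,\qquad
K=\sum_{j\ne0}\eta_j^p,\qquad V=1+2W,\qquad f(x,t)=K(x)t^{p-2}.
\]
The function $W$ is even, positive, bounded and continuous, and
$2^{1-p/2}\le K\le1$. So all the hypotheses hold, with $\theta=1$ and
$\mu=p$, and $\Ha$ consists of the even functions of
$H^s(\R,\mathbb C)$. For $u\in\Ha\setminus\{0\}$ and $j\ge1$ let
\[
m_j(u)=2\|\eta_ju\|_p^p,\qquad
P(u)=\int_\R K|u|^pdx=\sum_{j\ge1}m_j(u),\qquad
R(u)=\frac{\|u\|^2}{P(u)^\gamma}.
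\]
Since $\I(u)=\frac12\|u\|^2-\frac1pP(u)$, we have
\[
\max_{t\ge0}\I(tu)=E(R(u)),\qquad\text{where }
E(\tau)=\big(\tfrac12-\tfrac1p\big)\tau^{p/(p-2)} .
\]
If $u$ is a nontrivial solution, this maximum is attained at $t=1$.

\subsection{The infimum of $R$}
Let $S>0$ be the infimum of $([v]^2+\|v\|_2^2)/\|v\|_p^2$ over nonzero
$v\in H^s(\R,\mathbb C)$, and let $\sigma=\lambda S$. Because $|\eta|=1$,
\[
\sum_{j\ne0}|\eta_j(x)u(x)-\eta_j(y)u(y)|^2
=|u(x)-u(y)|^2+|\eta(x)-\eta(y)|^2\,\Re\big(u(x)\overline{u(y)}\big).
\]
Dividing by $|x-y|^{1+2s}$ and integrating, we get
$\sum_j[\eta_ju]^2\le[u]^2+\int_\R W|u|^2dx$. As $W>0$, every
$u\in\Ha\setminus\{0\}$ satisfies
\begin{equation}\label{strict}
\|u\|^2>\sum_{j\ne0}\big([\eta_ju]^2+\|\eta_ju\|_2^2\big)
\ge\sigma\sum_{j\ge1}m_j(u)^\gamma\ge\sigma P(u)^\gamma .
\end{equation}
In particular, \emph{every nontrivial solution has energy greater than
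$E(\sigma)$}.

Define $\sigma_j=\inf\{R(u):u\in\Ha\setminus\{0\},\ m_j(u)\ge P(u)/2\}$,
so that $\sigma_j\ge\sigma$. Given a nonzero $v\in C_c^\infty(\R,\mathbb C)$,
let $v_j(x)=v(x-b_j)+v(-x-b_j)$, where $b_j=(a_{j-1}+a_j)/2$. The map
$\eta$ is constant on intervals centered at $\pm b_j$ whose lengths tend
to infinity. Hence $P(v_j)=m_j(v_j)=2\|v\|_p^p$ for large $j$, and
$W\to0$ uniformly on the support of $v_j$. The cross term in $[v_j]^2$ is
$O(b_j^{-1-2s})$, so $\|v_j\|^2\to2([v]^2+\|v\|_2^2)$. Taking the infimum
over $v$, we conclude that $\sigma_j\to\sigma$ and $\inf R=\sigma$.

\subsection{No solution at the mountain pass level}
Let $\I(e)<0$ and $v\in\Ha\setminus\{0\}$. Replacing $v$ by $-v$ if
necessary, we may assume that the segment $[v,e]$ misses $0$. For large
$T$ we then have $\I<0$ on the segments $[Tv,Te]$ and $[Te,e]$. The
polygonal path through $0$, $Tv$, $Te$, $e$ shows that $c\le E(R(v))$.
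Hence $c\le E(\sigma)$, and no nontrivial solution has energy $c$.

\subsection{No ground state}
Fix $j$ so large that $\sigma_j<\lambda\sigma$, and take a minimizing
sequence $(u_n)_n$ for $\sigma_j$ with $P(u_n)=1$. By local compactness we
may assume that $u_n\to u$ weakly in $\Ha$ and a.e., with
$m_j(u)\ge1/2$. Then $a=P(u)\in[1/2,1]$, so $u$ is admissible for
$\sigma_j$. The Brezis--Lieb lemma gives $P(u_n-u)\to1-a$. Note that
$t^\gamma\ge\lambda t$ on $[0,1/2]$. Using \eqref{strict} for $u_n-u$, we
find
\[
\sigma_j=\|u\|^2+\lim_{n\to\infty}\|u_n-u\|^2
\ge\sigma_ja^\gamma+\sigma(1-a)^\gamma\ge\sigma_ja+\lambda\sigma(1-a).
\]
This forces $a=1$, and so $R(u)=\sigma_j$. If $m_j(u)=1/2$, then
$m_i(u)\le1/2$ for all $i$, and \eqref{strict} gives
$\sigma_j>\lambda\sigma$, a contradiction. Thus $m_j(u)>P(u)/2$, and $u$
is a local minimizer of $R$. It follows that $\sigma_j^{1/(p-2)}u$ is a
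nontrivial solution, with energy $E(\sigma_j)$.

Since $\sigma_j\to\sigma$, the infimum of the energy over the nontrivial
solutions is $E(\sigma)$. By \eqref{strict} it is not attained. \qed

\begin{thebibliography}{99}

\bibitem{AR}
A. Ambrosetti, P.H. Rabinowitz, Dual variational methods in critical
point theory and applications, {\em J. Funct. Anal.} {\bf 14} (1973),
349--381.

\bibitem{Am}
V. Ambrosio, Multiple concentrating solutions for a fractional Kirchhoff
equation with magnetic fields, arXiv:1808.09295.

\bibitem{BB}
L. Baldelli, F. Bernini, Qualitative properties of the fractional magnetic
$p$-Laplacian and applications to critical quasilinear problems,
arXiv:2603.06089.

\bibitem{BD}
F. Bernini, P. d'Avenia, On a fractional magnetic pseudorelativistic
operator: properties and applications, arXiv:2410.22426.

\bibitem{BL}
H. Brezis, E. Lieb, A relation between pointwise convergence of functions
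and convergence of functionals, {\em Proc. Amer. Math. Soc.} {\bf 88}
(1983), 486--490.

\bibitem{CP}
M. Caponi, P. Pucci, Existence theorems for entire solutions of stationary
Kirchhoff fractional $p$-Laplacian equations, {\em Ann. Mat. Pura Appl.}
{\bf 195} (2016), 2099--2129.

\bibitem{DS}
P. d'Avenia, M. Squassina, Ground states for fractional magnetic
operators, {\em ESAIM Control Optim. Calc. Var.} {\bf 24} (2018), 1--24.

\bibitem{DPV}
E. Di Nezza, G. Palatucci, E. Valdinoci, Hitchhiker's guide to the
fractional Sobolev spaces, {\em Bull. Sci. Math.} {\bf 136} (2012),
521--573.

\bibitem{He}
L.I. Hedberg, On certain convolution inequalities, {\em Proc. Amer. Math.
Soc.} {\bf 36} (1972), 505--510.

\bibitem{IT}
T. Ichinose, H. Tamura, Imaginary-time path integral for a relativistic
spinless particle in an electromagnetic field, {\em Comm. Math. Phys.}
{\bf 105} (1986), 239--257.

\bibitem{LRZ}
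S. Liang, D. Repov\v{s}, B. Zhang, On the fractional
Schr\"odinger--Kirchhoff equations with electromagnetic fields and
critical nonlinearity, arXiv:1803.05694.

\bibitem{LY}
E.H. Lieb, H.-T. Yau, The stability and instability of relativistic
matter, {\em Comm. Math. Phys.} {\bf 118} (1988), 177--213.

\bibitem{Li}
P.-L. Lions, Sym\'etrie et compacit\'e dans les espaces de Sobolev,
{\em J. Funct. Anal.} {\bf 49} (1982), 315--334.

\bibitem{MPSZ}
X. Mingqi, P. Pucci, M. Squassina, B. Zhang, Nonlocal
Schr\"odinger--Kirchhoff equations with external magnetic field,
{\em Discrete Contin. Dyn. Syst.} {\bf 37} (2017), 1631--1649. Our
references are to the version arXiv:1605.05689.

\bibitem{Po}
A.C. Ponce, {\em Elliptic PDEs, Measures and Capacities}, EMS Tracts in
Mathematics {\bf 23}, European Mathematical Society, Z\"urich, 2016.

\bibitem{Wi}
M. Willem, {\em Minimax Theorems}, Birkh\"auser, Boston, 1996.

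\end{thebibliography}
\end{document}
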